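# Nonanalytic boundaries of the odd Mott lobes of spin-1 bosons in square and triangular optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-hopping asymptotics of the odd-filling Mott lobes of the antiferromagnetic spin-1 Bose–Hubbard model on the square and triangular lattices. These boundaries have previously been calculated as power series to third order in the hopping $t$. We prove that no such series exists beyond first order. The next term is proportional to $t^{3/2}/\sqrt{\ln(1/t)}$, and we obtain its exact coefficient in terms of the zero-point energy of the spins in the insulator. We also obtain the equation of state near the boundary. In the limit $t\to0$, the doping measured in units of $\sqrt{t\ln(1/t)}$ jumps at the edge of the lobe.

## 1. Introduction

Bosons in an optical lattice form a Mott insulator (MI) when repulsion dominates hopping. The density is then locked to an integer over an interval of chemical potentials. These intervals sweep out the Mott lobes, which are surrounded by the superfluid (SF) phase. We consider the ground state throughout.

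For spin-1 bosons with antiferromagnetic interactions, the lobes depend strongly on the parity of the filling. The perturbative mean-field approximation (PMFA) gives wide even lobes and narrow odd ones [1]. Quantum Monte Carlo simulations on the square lattice support this picture [2]. Both these simulations and later mean-field work [3] describe the SF–MI transition at odd filling as continuous.

The strong-coupling expansion [4] locates a continuous transition by comparing the MI with a state containing one extra particle or hole. Kimura carried it to third order for spin-1 bosons on hypercubic lattices [5] and on the triangular lattice [6]. To our knowledge, these remain the highest-order analytical results for this model. At odd filling they start from a nematic product state.

However, the spins of an odd MI fluctuate, and a mobile defect favors a permutation-symmetric spin background [7]. For fermions, Visscher and Emery, Kivelson and Lin argued that this kind of competition causes phase separation [8]. Phase separation has also been found numerically in anisotropic bosonic $t$–$J$ models [9]. We take the physical mechanism from these works.

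Rigorous bounds on Mott plateaus have been obtained from space-time loops for spinless bosons [10, 11]. Recently, Grover obtained such a bound for the fermionic Hubbard model, whose spin excitations may be gapless [12]. These bounds do not determine the plateau edge beyond first order in the hopping.

In this study, we determine the next term for every odd lobe of the spin-1 model by proving matching upper and lower bounds. We neither truncate the occupation numbers nor assume a spin state for the MI.

Section 2 introduces the model and its strong-coupling limit. Section 3 states the results, and Section 4 summarizes them. The proofs are given in Appendices A–E.

## 2. Spin-1 Bose–Hubbard model and strong-coupling limit

On a periodic lattice $\Lambda$, the Hamiltonian is

$$
H=-t\sum_e T_e+\sum_x\Big[-\mu n_x+\frac{U_0}{2}n_x(n_x-1)+\frac{U_2}{2}(\mathbf S_x^2-2n_x)\Big]. \tag{1}
$$

Here $T_e=\sum_\alpha(a^\dagger_{x\alpha}a_{y\alpha}+{\rm h.c.})$ for a nearest-neighbor bond $e=\{x,y\}$, and $\alpha=1,2,3$ labels Cartesian spin components. We fix an odd filling $n_0$ and assume $t>0$ and $0<U_2<U_0/2$. This is the entire antiferromagnetic range in which odd lobes exist at $t=0$. We write

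$$
(z,\chi)=(4,1)\ \ \text{(square)},\qquad (z,\chi)=(6,\sqrt3)\ \ \text{(triangular)}.
$$

The density $\rho$ is minus the $\mu$-derivative of the ground-state energy per site in the thermodynamic limit. At a kink, either one-sided derivative may be used. The lobe boundaries $\mu_\pm(t)$ are the endpoints of the interval on which $\rho=n_0$.

For the upper ($\sigma=+$) and lower ($\sigma=-$) edges, define

$$
\mu^0_+=U_0n_0-2U_2,\quad \tau_+=\frac{n_0+1}{3},\qquad
\mu^0_-=U_0(n_0-1),\quad \tau_-=\frac{n_0+2}{3}.
$$

We fix $\sigma$, write $\tau=\tau_\sigma$, and measure the chemical potential from the first-order boundary:

$$
\mu=\mu^0_\sigma+\sigma(\nu-z\tau t). \tag{2}
$$

At $\mu=\mu_\sigma^0$, a single site has four ground states. They are the triplet $|\alpha\rangle$ with $n_0$ bosons and the singlet $|0\rangle$ with $n_0+\sigma$ bosons. We call the singlet a defect.

At second order, neighboring triplets interact through the bilinear-biquadratic exchange $t^2s_e$ [13], where

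$$
s_e=-\epsilon_0\mathcal P_0-\epsilon_1\mathcal P_1-\epsilon_2\mathcal P_2 . \tag{3}
$$

The operator $\mathcal P_S$ projects onto two triplets with total spin $S$. With $r=(n_0-1)(n_0+4)/(U_0+4U_2)$, the coefficients are

$$
\epsilon_0=\frac{2(n_0+1)(n_0+2)}{3(U_0-2U_2)}+\frac{8r}{15},\quad
\epsilon_1=\frac{2r}{5},\quad
\epsilon_2=\frac{4(2n_0^2+6n_0+7)}{15(U_0+U_2)}+\frac{14r}{75}. \tag{4}
$$

Let $e_{\rm s}$ be the ground-state energy per site of the spin model $\sum_es_e$. The nematic product state $\prod_x|3\rangle_x$ has energy $e_{\rm n}=-z(\epsilon_0+2\epsilon_2)/6$ per site. We define the zero-point energy

$$
\Delta=e_{\rm n}-e_{\rm s}, \tag{5}
$$

which does not depend on $t$. Put $\kappa_1=(\epsilon_0-\epsilon_2)/3$, $\kappa_2=(\epsilon_2-\epsilon_1)/2$, and $M=(z-1)(\kappa_1+\kappa_2)-\kappa_1/2$. Appendix A shows that

$$
\Delta\ge\tfrac12\Big(\sqrt{M^2+2\kappa_1^2}-M\Big)>0 . \tag{6}
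$$

## 3. Results

Set $\Gamma=\ln(U_0/t)$ and

$$
\nu_c=\sqrt{\frac{32\pi\chi\tau\Delta\,t^3}{\Gamma}},\qquad
\rho_*=\sqrt{\frac{\Delta\,t\,\Gamma}{8\pi\chi\tau}} . \tag{7}
$$

**Theorem.** *Let $\nu=\lambda\nu_c$ in Eq. (2), with $\lambda$ fixed.*

*(a) If $0<\lambda<1$ and $t$ is sufficiently small, every ground state on every sufficiently large torus has exactly $n_0|\Lambda|$ bosons.*

*(b) If $\lambda>1$, then $\rho=n_0+\sigma(\lambda+o(1))\rho_*$ as $t\to0$.*

The density is monotone in $\mu$. Applying the theorem to both edges, with $\lambda$ arbitrarily close to 1, therefore gives

$$
\boxed{\;\mu_\pm(t)=\mu_\pm^0\mp z\tau_\pm t\pm(1+o(1))\sqrt{\frac{32\pi\chi\tau_\pm\Delta\,t^3}{\ln(U_0/t)}}\;} \tag{8}
$$

The first two terms agree with Refs. [5, 6]. The third term widens the lobe and dominates every multiple of $t^2$. Thus the second- and third-order terms given there for odd filling are not terms of an asymptotic expansion of the true boundary. The PMFA and the chemical-potential fits of Refs. [5, 6] are analytic at $t=0$, so they also miss the third term.

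The discrepancy originates in the MI energy. The second-order energy used in Ref. [6] is $t^2e_{\rm n}$, whereas the true one is $t^2e_{\rm s}$. As an example, take $n_0=1$ and $U_2/U_0=0.4$. Equation (6) then shows that the coefficient of $t^{3/2}/\sqrt{U_0\Gamma}$ at the lower edge exceeds 9.1 in magnitude on both lattices.

The constants in Eq. (7) have a simple interpretation. A gas of defects of density $p$ symmetrizes the spin background and so forfeits the energy $\Delta t^2$ per site. It also has the interaction energy of a dilute two-dimensional Bose gas [14], in which $|\ln p|\simeq\Gamma/2$. Its energy per site relative to the MI is then

$$
\Delta t^2+\frac{8\pi\chi\tau t}{\Gamma}\,p^2-\nu p . \tag{9}
$$

This expression first reaches zero at $\nu=\nu_c$, $p=\rho_*$. Appendices B and C prove that this estimate gives the ground-state energy, which yields part (b).

Part (a) requires more, because an estimate of the energy per site cannot exclude a very small doping. Appendix D shows that defects remain rare in every region even under small local perturbations. Appendix E uses this stability to prove that the doping vanishes exactly.

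The theorem also shows that $|\rho-n_0|/\rho_*$ tends to $0$ for $\lambda<1$ and to $\lambda$ for $\lambda>1$. Hence the limiting equation of state is discontinuous for every $U_2$ in the range considered. The doping rises from zero to $(1+o(1))\rho_*$ within a window of $\mu$ of width $o(\nu_c)$. This points to a first-order transition at small fixed $t$, but we have not proved that the window has zero width.

## 4. Summary

We have determined the boundaries of all odd Mott lobes on the square and triangular lattices through the first term beyond linear order in $t$. That term is nonanalytic and is caused by the quantum fluctuations of the spins in the MI. The lattice enters its coefficient through $\chi\Delta$. We have also shown that the rescaled density jumps at the boundary as $t\to0$.

The results are asymptotic and do not locate the tips of the lobes. The constant $\Delta$ is defined by a spin model that we have bounded but not solved. The mechanism requires an MI that is degenerate at $t=0$, so our results do not conflict with the series for even filling.

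## Appendix A. Effective Hamiltonian

We set $U_0=1$. Positive constants $C$ and $c$ depend only on the lattice, $n_0$, $U_2$ and $\lambda$. All estimates are uniform in the volume. We identify both lattices with $\mathbb Z^2$, adding one diagonal per plaquette in the triangular case. Squares and distances refer to these coordinates, except that $|x|$ denotes physical Euclidean length.

Let $h_x\ge0$ be the on-site Hamiltonian at $\mu=\mu_\sigma^0$, shifted to have lowest eigenvalue zero. Let $\Pi_x$ and $d_x$ project onto the triplet and the defect, and put

$$
P_x=\Pi_x+d_x,\qquad q_x=n_x-n_0,\qquad w_x=h_x+d_x .
$$

The lowest on-site energy is strictly convex in the boson number because $0<U_2<U_0/2$. Consequently,

$$
c(1+n_x^2)(1-P_x)\le h_x\le C(1+n_x^2),\qquad |q_x|+1-\Pi_x\le Cw_x .
$$

On a bond $e=\{x,y\}$, define

$$
J_e=\sum_\alpha\big(|\alpha,0\rangle\langle0,\alpha|+{\rm h.c.}\big),\qquad k_e=d_x+d_y-J_e\ge0 .
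$$

For a set $X$, the symbols $h_X,d_X,q_X,w_X$ denote sums over its sites, and $k_X,s_X$ denote sums over its internal bonds. The symbols $\Pi_X,P_X$ denote products. Up to a constant, $H$ equals

$$
K=h_\Lambda-t\sum_eT_e+(z\tau t-\nu)\sigma q_\Lambda .
$$

We write $E(\cdot)$ for the lowest eigenvalue and $\omega(\nu)=\lim E(K)/|\Lambda|$. Then $\omega$ is concave and $-\omega'=\sigma(\rho-n_0)$.

### A.1. Matrix elements

Let $p_S$ project onto spin $S$ in $\mathbb C^3\otimes\mathbb C^3$. In particular,

$$
(p_0)_{i\alpha,j\beta}=\tfrac13\delta_{i\alpha}\delta_{j\beta},\qquad
(p_2)_{i\alpha,j\beta}=\tfrac12(\delta_{ij}\delta_{\alpha\beta}+\delta_{i\beta}\delta_{\alpha j})-(p_0)_{i\alpha,j\beta}.
$$

The vectors $a_j^\dagger|\beta\rangle$ and $a_j|\beta\rangle$ have components only of spin $S=0,2$. By rotational symmetry, these components have Gram matrices $u_Sp_S$ and $v_Sp_S$, respectively.

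Acting on the singlets gives $u_0=n_0+1$ and $v_0=n_0+2$. Taking traces gives $u_0+5u_2=3(n_0+3)$ and $v_0+5v_2=3n_0$. Hence $u_2=2(n_0+4)/5$ and $v_2=2(n_0-1)/5$. Since $\tau_+=u_0/3$ and $\tau_-=v_0/3$, we have $P_eT_eP_e=\tau J_e$.

The second-order exchange is

$$
s_e=-\Pi_eT_eh_e^{-1}T_e\Pi_e=-2\sum_{S,S'}\frac{u_Sv_{S'}M_{SS'}}{U_0+\frac12U_2[S(S+1)+S'(S'+1)-4]},
$$

where $(M_{SS'})_{\alpha\alpha',\beta\beta'}=\sum_{ij}(p_S)_{i\alpha,j\beta}(p_{S'})_{i\alpha',j\beta'}$. Contracting the indices gives

$$
M_{00}=\tfrac13\mathcal P_0,\qquad M_{02}=M_{20}=\tfrac13\mathcal P_2,\qquad
M_{22}=\tfrac53\mathcal P_0+\tfrac54\mathcal P_1+\tfrac7{12}\mathcal P_2 .
$$

This proves Eqs. (3) and (4).

We have $10(n_0+1)(n_0+2)\ge4(2n_0^2+6n_0+7)$ and $2n_0^2+6n_0+7>2(n_0-1)(n_0+4)$. Therefore $\epsilon_0>\epsilon_2>\epsilon_1$, so $\kappa_1,\kappa_2>0$. On triplets,

$$
s_e=-\epsilon_2-3\kappa_1\mathcal P_0+2\kappa_2\mathcal P_1 . \tag{A.1}
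$$

To prove Eq. (6), cover the lattice with dimers in the state $\cos\phi\,|33\rangle+\sin\phi\,(|11\rangle+|22\rangle)/\sqrt2$. Relative to the nematic product state, a dimer bond gains $\kappa_1(\sin^2\phi+\sqrt2\sin2\phi)$. Every other bond loses $(\kappa_1+\kappa_2)(1-{\rm Tr}\,\varrho^2)\le2(\kappa_1+\kappa_2)\sin^2\phi$, where $\varrho$ is the one-site density matrix. Thus

$$
2\Delta\ge\sqrt2\,\kappa_1\sin2\phi-M(1-\cos2\phi).
$$

Maximizing over $\phi$ gives Eq. (6).

### A.2. Local transformation

We use a finite-depth version of the Schrieffer–Wolff transformation [15].

**Lemma 1.** *For small $t$ and $|\nu|\le t$, there is a unitary $W$, a finite-depth product of bond unitaries, such that*

$$
W^\dagger KW=h_\Lambda-\nu d_\Lambda+\tau t\,k_\Lambda+t^2s_\Lambda+\sum_xR_x . \tag{A.2}
$$

*Each $R_x$ acts in a ball $N_x$ of fixed radius about $x$, and*

$$
\pm R_x\le C(t^3+t\,h_{N_x}+t^2d_{N_x}),\qquad W^\dagger w_xW\le C(t^2+w_{N_x}). \tag{A.3}
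$$

*Proof.* Put $A_e=h_e^{-1}(1-P_e)T_eP_e-{\rm h.c.}$ Let $W=\prod_ee^{tA_e}$, ordered in a bounded number of layers of disjoint bonds.

Each $A_e$ is bounded, conserves $n_x+n_y$, and vanishes unless $n_x+n_y\le2n_0+2$. It therefore commutes with

$$
\Omega_X=1+\sum_{x\in X}\max(n_x-2n_0-2,0)^2 .
$$

For sets $X$ of bounded size, $\Omega_X$ is comparable to $1+h_X$. Each local term $O$ of $K$ is conjugated by boundedly many factors. We may therefore apply Taylor's theorem in the norm $\|\Omega_X^{-1/2}O\,\Omega_X^{-1/2}\|$, holding $\nu/t$ fixed. The remainder after second order lies between $\pm Ct^3(1+h_X)$.

The first-order bond term is

$$
-T_e+[h_e,A_e]=-\tau J_e-(1-P_e)T_e(1-P_e).
$$

Its last part lies between $\pm Ch_e$, because $\pm T_e\le n_x+n_y$. Also, $\sigma q_x-d_x$ lies between $\pm Ch_x$. This gives the terms $\tau tk_\Lambda-\nu d_\Lambda$ with an allowed error.

The second-order terms are multiples of $[q_x,A_e]$, $[T_e,A_{e'}]$ and $[[h_e,A_e],A_{e'}]$. The first kind, and the others for $e\ne e'$, change an occupation number. They thus vanish between all-triplet states. For $e=e'$, the combination $-[T_e,A_e]+\frac12[[h_e,A_e],A_e]$ reduces to $s_e$ between such states.

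After subtracting $s_e$, each second-order term $O$, with support $X$, satisfies $\Pi_XO\Pi_X=0$. Number conservation gives $(P_X-\Pi_X)O\Pi_X=0$. Decomposing a unit vector with $\Pi_X$, $P_X-\Pi_X$ and $1-P_X$, we obtain

$$
|\langle O\rangle|\le C\big(\langle d_X\rangle+\langle h_X\rangle^{1/2}+\langle h_X\rangle\big).
$$

The inequality $t^2\langle h_X\rangle^{1/2}\le t\langle h_X\rangle+t^3$ completes the bound on $R_x$.

Finally, let $W_x$ be the product of the factors that affect $w_x$. Then $\|w_x^{1/2}(W_x-1)\psi\|\le Ct\|\Omega_{N_x}^{1/2}\psi\|$, which gives the second bound in Eq. (A.3). ∎

## Appendix B. Energy of defects in a box

Let $B$ be a square of side $b$. We choose

$$
b=\lfloor t^{-1/4}\Gamma^{-1/8}\rfloor,\qquad R=b\,\Gamma^{-1/4},\qquad m_0=\lfloor\Gamma^{1/3}\rfloor,\qquad m_*=\rho_*b^2 .
$$

Then $tb^4\to0$, and $m_*$ is of order $\Gamma^{1/4}$. In Lemmas 2 and 3, $\psi$ is a unit vector in the range of $P_B$ with exactly $m\ge1$ defects.

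### B.1. Kinetic energy

We adapt to the lattice the dilute-gas strategy of Lieb and Yngvason [14]. Write $\mathcal E(u)=\sum_{\{x,y\}}|u(x)-u(y)|^2$, summed over bonds, and $\mathcal Du(x)=\sum_{y\sim x}[u(y)-u(x)]$.

The potential kernel of the random walk, divided by $z$, is an even function $a$ satisfying [16, Theorem 4.4.4]

$$
a(0)=0,\qquad \mathcal Da=\delta_0,\qquad a(x)=\frac{\ln|x|}{2\pi\chi}+a_\infty+O(|x|^{-2}).
$$

The prefactor equals $(z\pi\sqrt D)^{-1}$, where $D=1/4$ or $1/3$ is the determinant of the step covariance.

Take a smooth function $\zeta$ equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Define

$$
G(x)=\zeta(|x|/R)\Big[\frac{\ln R}{2\pi\chi}+a_\infty-a(x)\Big].
$$

For $|x|\ge R/4$, $G$ is a smooth function of $x/R$ up to $O(R^{-2})$. Hence $-\mathcal DG=\delta_0-g$, where $\sum g=1$, $|g|\le CR^{-2}$, and $g$ is supported in $R/2-1\le|x|\le R+1$. It follows that

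$$
\mathcal E(G)=G(0)+O(1)=(1+o(1))\frac{\Gamma}{8\pi\chi}. \tag{B.1}
$$

**Lemma 2.** *Uniformly in $m$ and $\psi$,*

$$
\langle k_B\rangle\ge(1-o(1))\frac{8\pi\chi}{\Gamma b^2}\,m\,[\min(m,m_0)-1].
$$

*Proof.* Put $f(x_1,\dots,x_m)=\|d_{x_1}\cdots d_{x_m}\psi\|/\sqrt{m!}$ for distinct points, and $f=0$ otherwise. Then $\|f\|=1$. The triangle inequality gives $\langle k_B\rangle\ge\sum_i\mathcal E_i(f)$, where $\mathcal E_i$ acts on $x_i$ within $B$.

We bound $\sum_i\mathcal E_i(f)$ for any normalized $f$ that vanishes when two points coincide. The case $m>m_0$ follows from the case $m=m_0$ by averaging over subsets of $m_0$ variables. So let $2\le m\le m_0$.

Fix $x_2,\dots,x_m$, and let $u=f(\cdot,x_2,\dots,x_m)$ have mean $\bar u$. Call a fixed point good if its disc of radius $R+2$ lies in $B$ and misses the discs of the other fixed points. Let $j$ be the number of good points.

At a good point we have $u(x_i)=0$. Summation by parts and the Poincaré inequality give, respectively,

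$$
|\langle g(\cdot-x_i),u\rangle|^2\le\mathcal E(G)\,\mathcal E_{\rm disc}(u),\qquad
|\langle g(\cdot-x_i),u\rangle-\bar u|\le C\frac bR\,\mathcal E(u)^{1/2}.
$$

Since the discs are disjoint,

$$
\sqrt j\,|\bar u|\le\big[\mathcal E(G)^{1/2}+C\sqrt m\,b/R\big]\,\mathcal E(u)^{1/2}.
$$

Here $mb^2/R^2=o(\Gamma)$. If $f_1$ denotes $f$ averaged over $x_1$, we conclude that

$$
\mathcal E_1(f)\ge(1-o(1))\frac{8\pi\chi}{\Gamma b^2}\,\|\sqrt j\,f_1\|^2 .
$$

We may assume $\sum_i\mathcal E_i(f)\le8\pi\chi m^2/(\Gamma b^2)$, since otherwise the lemma holds. The projection $f_0$ of $f$ onto constants then obeys $\|f-f_0\|^2\le Cm^2/\Gamma=o(1)$, again by the Poincaré inequality.

For independent uniform points, the mean of $j$ is $(m-1)[1-O(R/b+mR^2/b^2)]=(m-1)(1-o(1))$. Therefore

$$
\|\sqrt jf_1\|\ge\|\sqrt jf_0\|-\sqrt{m-1}\,\|f-f_0\|\ge(1-o(1))\sqrt{m-1}.
$$

Summing the corresponding bounds for all $m$ variables proves the lemma. ∎

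### B.2. Exchange energy

**Lemma 3.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that*

$$
\langle s_B\rangle\ge(e_{\rm n}-\varepsilon)b^2-C_\varepsilon\big(b^4\langle k_B\rangle+b+m\big).
$$

*Proof.* We use the path-comparison method [17]. Let $\Sigma_e$ interchange the states of the two sites of $e=\{x,y\}$. Then

$$
\|d_y\psi-\Sigma_ed_x\psi\|^2=\langle(d_x+d_y)(1-\Sigma_e)\rangle\le\langle k_e\rangle . \tag{B.2}
$$

Consider a unit plaquette away from the boundary of $B$, and choose one of its corners $v$. Moving a defect from $v$ once around the plaquette produces a cyclic permutation $\pi$ of the other three corners.

For $x$ outside those three corners, join $x$ to $v$ by moving horizontally and then vertically. On reaching the ring of sites around the plaquette, follow that ring to a neighbor of $v$, so that the path avoids the three corners. Follow this path, circle the plaquette, and return along the same path. The product of the interchanges is $\pi$.

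The closed walk has length at most $Cb$. Telescoping Eq. (B.2) gives

$$
\|(1-\pi)d_x\psi\|^2\le Cb\sum_{e\in{\rm walk}}\langle k_e\rangle .
$$

A given bond is used by at most $Cb^3$ pairs $(x,\pi)$. Moreover, $m\|(1-\pi)\psi\|^2=\sum_x\|d_x(1-\pi)\psi\|^2$. The sites $x$ moved by $\pi$ contribute at most $Cm$ after summation over $\pi$. Dividing by $m\ge1$, we get

$$
\sum_\pi\|(1-\pi)\psi\|^2\le Cb^4\langle k_B\rangle+C. \tag{B.3}
$$

Now surround a bond $e$ by a square $X$ with a fixed number $N\ge4$ of sites. On the range of $P_X$, consider

$$
Z_X=d_X+\sum_{\pi\text{ in }X}(1-\pi)^\dagger(1-\pi).
$$

The three-cycles in $X$ generate its alternating group. There is no totally antisymmetric state of $N\ge4$ triplets. Thus $\ker Z_X$ consists of the totally symmetric all-triplet states.

On these states $\sum_{x<y}3\mathcal P_0^{xy}=[N(N+1)-\mathbf S_X^2]/2$, where $\mathbf S_X$ is the total spin. Hence $3\langle\mathcal P_0\rangle\le(N+1)/(N-1)$ and $\langle\mathcal P_1\rangle=0$. By Eq. (A.1), $\langle s_e\rangle\ge2e_{\rm n}/z-2\kappa_1/(N-1)$ on $\ker Z_X$.

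Choose $N$ large. Because the space is finite dimensional, we obtain $s_e\ge2(e_{\rm n}-\varepsilon)/z-C_\varepsilon Z_X$. Summing over bonds away from the boundary and using Eq. (B.3) proves the lemma. ∎

### B.3. Combined bound

For a square $X$ of side $l$, let $E_X$ be the lowest eigenvalue of $s_X$ on triplets. Tiling a large torus with copies of $X$ shows that $|E_X-e_{\rm s}l^2|\le Cl$.

**Lemma 4.** *For fixed $\lambda>0$, the operator*

$$
K_B=\tfrac12h_B+\tau tk_B+t^2(s_B-e_{\rm s}b^2)-\lambda\nu_cd_B
$$

*satisfies $K_B\ge\Delta t^2b^2[\min(0,1-\lambda^2)-o(1)]$. If $\lambda<1$ and $t$ is small, then $K_B\ge-Ct^2b$.*

*Proof.* The operator $K_B$ commutes with $P_B$ and $d_B$. If $P_B=0$, then $K_B\ge c-C(t^2+\nu_c)b^2>0$. If all sites are triplets, then $K_B\ge-Ct^2b$.

In the remaining sectors we use Lemmas 2 and 3. Let $\varepsilon\to0$ so slowly that $C_\varepsilon tb^4$, $C_\varepsilon/b$ and $C_\varepsilon t^2/\nu_c$ all tend to zero. Equation (7) gives

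$$
\frac{8\pi\chi\tau t\,m_*^2}{\Gamma b^2}=\Delta t^2b^2,\qquad \nu_cm_*=2\Delta t^2b^2 .
$$

With $u=m/m_*$ and $u_{\max}=m_0/m_*\to\infty$, we obtain

$$
K_B\ge\Delta t^2b^2\Big[(1-o(1))\big(1+u\min(u,u_{\max})\big)-(2\lambda+o(1))u\Big].
$$

The bracket is at least $1-\lambda^2-o(1)$ for all $u$. This proves both statements. ∎

## Appendix C. Equation of state: proof of part (b)

Divide the torus into squares of side $b$. On the bonds between squares, use $k_e\ge0$ and $s_e\ge-C$. Lemmas 1 and 4 then give, for $\lambda>1$,

$$
\omega(\lambda\nu_c)\ge t^2e_{\rm s}+\Delta t^2[1-\lambda^2-o(1)].
$$

For the upper bound, let $\varphi$ be $1-G/G(0)$ truncated to $[0,1]$. Then $\varphi(0)=0$ and $\varphi=1$ for $|x|\ge R$. By Eq. (B.1), $\mathcal E(\varphi)\le(1+o(1))8\pi\chi/\Gamma$.

Put $p=\lambda\rho_*$, so that $pR^2\to0$. We use the Jastrow state

$$
\Psi=\sum_{Y\subset\Lambda}p^{|Y|/2}\prod_{\{x,y\}\subset Y}\varphi(x-y)\,|Y\rangle ,
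$$

where $|Y\rangle$ has defects on $Y$ and the state $|3\rangle$ elsewhere.

Let $\mathbb E$ denote the average over $Y$ in this state, and put $\Phi_x=\prod_{y\in Y}\varphi(x-y)\le1$. The probability of a defect at $x$ is $p\,\mathbb E\,\Phi_x^2\le p$. Likewise, the probability of defects at two given sites is at most $p^2$. Since $\Phi_x=1$ unless a defect is within distance $R$, the defect density is at least $p(1-CpR^2)$.

For $e=\{x,y\}$ we have

$$
\langle k_e\rangle=p\,\mathbb E(\Phi_x-\Phi_y)^2\le p\,\mathbb E\Big(\sum_{v\in Y}|\varphi(x-v)-\varphi(y-v)|\Big)^2 .
$$

Expanding the square gives $\langle k_\Lambda\rangle/|\Lambda|\le p^2\mathcal E(\varphi)(1+CpR^2)$. Also $\langle s_\Lambda\rangle/|\Lambda|=e_{\rm n}+O(p)$ and $h_\Lambda\Psi=0$.

By Lemma 1, the energy per site of $W\Psi$ is at most $t^2e_{\rm s}+\Delta t^2[1+\lambda^2-2\lambda^2+o(1)]$. Therefore

$$
\lim_{t\to0}\frac{\omega(\lambda\nu_c)-t^2e_{\rm s}}{\Delta t^2}=1-\lambda^2\qquad(\lambda>1).
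$$

The functions on the left are concave in $\lambda$, so their one-sided derivatives converge to $-2\lambda$. Since $2\Delta t^2/\nu_c=\rho_*$, part (b) follows. ∎

## Appendix D. Local density of defects

From now on $0<\lambda<1$. Let $\ell$ be a multiple of $b$ nearest to $t^{-1/3}$, and put

$$
\ell'=\lceil t^{-3/10}\rceil,\qquad \eta=t^3/\nu_c,\qquad \gamma=\delta\nu_c ,
$$

where $\delta\le1$ is chosen below. We have $\ell'/\ell\to0$. The quantities $t/\ell'^2$, $t^2\ell$ and $t^2\ell^2/b$ are all $o(\nu_c)$.

Call a number-conserving Hermitian operator $V=\sum_xV_x$ *admissible* if each $V_x$ acts on the set $X$ of sites within distance 2 of $x$ and satisfies $\pm V_x\le\gamma w_X$.

**Lemma 5.** *There is $\delta>0$ such that the following holds for small $t$ on all sufficiently large tori. For every admissible $V$, every ground state of $K-V$ satisfies $\langle w_Q\rangle\le C\eta\ell^2$ on every square $Q$ of side $\ell$.*

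*Proof.* By Lemma 1, $W^\dagger(K-V)W$ has the form (A.2) with slightly larger balls $N_x$ and

$$
\pm R_x\le C\big[t^3+th_{N_x}+(t^2+\gamma)d_{N_x}\big]. \tag{D.1}
$$

Expectations below refer to a ground state of this operator. We will remove the defects from $Q$ and use the fact that the energy cannot decrease.

*Energy stored in $Q$.* Put $F=s_Q-E_Q$ and fix $\lambda'\in(\lambda,1)$. Summing Lemma 4 over the $b$-squares in $Q$ gives

$$
\tfrac12h_Q+\tau tk_Q+t^2F\ge\lambda'\nu_cd_Q-Ct^2\ell^2/b .
$$

Multiply by $1-\Pi_Q$, which commutes with every term and is at most $Cw_Q$. The result is

$$
\tfrac12h_Q+\tau tk_Q+t^2(1-\Pi_Q)F\ge\lambda'\nu_cd_Q-o(\nu_c)w_Q . \tag{D.2}
$$

*Removal of defects.* Let $\theta_x=\pi/2$ within distance 1 of $Q$, decreasing linearly to zero at distance $\ell'$. Let $Q^+$ be the $2\ell'$-neighborhood of $Q$. At each site, apply the quantum channel with Kraus operators

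$$
L_x=\Pi_x+\cos\theta_x\,(1-\Pi_x),\qquad \sin\theta_x\,|3\rangle\langle j| ,
$$

where $j$ runs over an orthonormal basis of the range of $1-\Pi_x$. Call an outcome of the second kind a loss. If any loss occurs, replace the state of $Q$ by an all-triplet ground state of $s_Q$.

Before this replacement, all sites in or next to $Q$ are triplets for every outcome. The replacement thus does not affect the expectations of $h_x$, $d_x$ or $k_e$. We now bound the change of each part of the energy.

(i) The channel multiplies $h_x$ and $d_x$ by $\cos^2\theta_x$. Hence $\langle h_\Lambda-\nu d_\Lambda\rangle$ changes by at most $-\langle h_Q\rangle+\nu\langle d_{Q^+}\rangle$.

(ii) For a real function $f$, put $k_e[f]=f_x^2d_x+f_y^2d_y-f_xf_yJ_e\ge0$. The channel maps $k_e$ to $k_e[\cos\theta]$, and

$$
k_e[\cos\theta]-k_e=-k_e[\sin\theta]+[1-\cos(\theta_x-\theta_y)]J_e .
$$

Since $J_e\le d_x+d_y$, the change of $\langle k_\Lambda\rangle$ is at most $-\langle k_Q\rangle+C\ell'^{-2}\langle d_{Q^+\setminus Q}\rangle$.

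(iii) The operator $L_\Lambda=\prod_xL_x$ commutes with $F$, and $\langle F\rangle=0$ after a replacement. So $\langle s_Q\rangle$ changes by $-\langle(1-L_\Lambda^2)F\rangle$. This is at most $-\langle(1-\Pi_Q)F\rangle$, because $L_\Lambda(1-\Pi_Q)=0$ and $\Pi_QF\ge0$.

On the other bonds, the on-site channels change the exchange energy by at most $C\langle w_{Q^+}\rangle$ in total. The replacement affects $O(\ell)$ of these bonds and has probability at most $C\langle w_{Q^+}\rangle$. Their total change is therefore at most $C\ell\langle w_{Q^+}\rangle$.

(iv) Neither $\langle h_x\rangle$ nor $\langle d_x\rangle$ increases. By Eq. (D.1), the remainders change by at most $C[t^3\ell^2+t\langle h_{Q^+}\rangle+(t^2+\gamma)\langle d_{Q^+}\rangle]$.

*Conclusion.* Put $\mathfrak m(X)=\langle h_X+\nu_cd_X\rangle$, and let $\mathfrak M$ be its maximum over squares of side $\ell$. The total energy change is nonnegative. Combining (i)–(iv) with Eq. (D.2) gives

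$$
c\,\mathfrak m(Q)\le C\,\mathfrak m(Q^+\setminus Q)+(C\delta+o(1))\mathfrak M+Ct^3\ell^2 ,
$$

with constants independent of $\delta$.

Average this over the $(2\ell-1)^2$ translates of $Q$ that meet a maximizing square. The left side averages to at least $c\mathfrak M/4$. Each site belongs to $Q^+\setminus Q$ for a fraction at most $C\ell'/\ell$ of the translates. The first term on the right thus averages to $o(1)\mathfrak M$.

For small fixed $\delta$, it follows that $\mathfrak M\le Ct^3\ell^2$. The second bound in Eq. (A.3), together with $t^2\le\eta$, transfers this estimate to the ground states of $K-V$. ∎

## Appendix E. Exact integer density: proof of part (a)

As in Refs. [10–12], we represent the excess particle number as a winding number. Here the winding loops are controlled on large cells by means of Lemma 5.

### E.1. Loops

In the Cartesian occupation basis, $\mathbf S_x^2=n_x(n_x+1)-\sum_{\alpha\beta}(a^\dagger_{x\alpha})^2a_{x\beta}^2$. Thus $K$ has nonpositive off-diagonal elements, as observed in Ref. [18]. Expanding ${\rm Tr}\,e^{-\beta K}$ in the hopping defines a probability measure on periodic histories of the charges $q_x$.

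Draw $|q_x|$ vertical lines at $x$, directed forward in time if $q_x>0$ and backward if $q_x<0$. Draw each hop as a directed horizontal segment. By charge conservation, these segments decompose into closed loops whose temporal winding numbers sum to $q_\Lambda$.

Let $O_e$ project onto states in which some site in or next to $e$ has $q_x\ne0$. Call a hop on $e$ *irregular* if $O_e=1$ both before and after it. Any other hop either creates a pair of opposite charges in a neutral neighborhood or is the time reverse of such a creation. Define its *partner* to be the next hop touching $e$ in the first case, and the previous one in the second.

Suppose that a regular creation has a regular partner. The partner's neighborhood contains both sites of $e$, so the partner must neutralize both. The two hops then belong to an isolated rectangle of winding number zero. The same holds with time reversed.

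Consequently, every regular hop on a winding loop has an irregular partner, and its bond stays charged between the two hops. Each irregular hop is the partner of at most four hops.

### E.2. Cells

Put $L=\lceil t^{-3/5}\rceil$ and $\beta_0=L/t$. Then

$$
\gamma\beta_0\to\infty,\qquad \eta L^2\to0 . \tag{E.1}
$$

Take $\beta$ to be a large multiple of $\beta_0$. Divide space-time into a grid of cells of duration $\beta_0$ and spatial sides between $L$ and $2L$. Assign each hop to a cell using a fixed endpoint of its bond. For a set $\mathcal A$ of cells, define

$$
Y(\mathcal A)=(\text{length of vertical lines in }\mathcal A)+t^{-1}(\text{number of irregular hops in }\mathcal A).
$$

A winding loop that visits a cell must leave the surrounding $3\times3\times3$ block. Inside that block, it has either vertical length at least $\beta_0$ or at least $L$ hops.

In the second case, consider the surrounding $5\times5\times5$ block. If a partner of one of these hops lies outside it, the block contains vertical length at least $\beta_0$. Otherwise it contains at least $L/5$ irregular hops. In every case, the larger block has $Y\ge\beta_0/5$.

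Take the union of these larger blocks along the loop. Each block has 125 cells, and each cell lies in at most 125 blocks. Hence, if $q_\Lambda\ne0$, there is a connected set $\mathcal A$ of cells with

$$
|\mathcal A|\ge\beta/\beta_0,\qquad Y(\mathcal A)\ge c\beta_0|\mathcal A| . \tag{E.2}
$$

### E.3. Peierls estimate

Fix $\mathcal A$ and multiply the weight of each history by $e^{\kappa Y(\mathcal A)}$. In the $j$th time slab, this replaces $K$ by $K-V_j$, where

$$
V_j=\kappa\sum_x|q_x|+t(e^{\kappa/t}-1)\sum_eO_eT_eO_e .
$$

The sums run over the part $\mathcal A_j$ of $\mathcal A$ in that slab.

We have $\pm O_eT_eO_e\le(n_x+n_y)O_e$, which is at most $C\sum w_v$ over the sites $v$ in or next to $e$. Thus $V_j$ is admissible when $\kappa$ is a sufficiently small fixed multiple of $\gamma$. Evaluating $K$ in a ground state of $K-V_j$ and applying Lemma 5 gives

$$
E(K-V_j)\ge E(K)-C\gamma\eta L^2|\mathcal A_j| .
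$$

In the trace of $\prod_je^{-\beta_0(K-V_j)}$, bound one factor in trace norm and the others in operator norm. Since ${\rm Tr}\,e^{-\beta K}\ge e^{-\beta E(K)}$, we get

$$
\mathbb E\,e^{\kappa Y(\mathcal A)}\le Z_0\exp\big(C\gamma\beta_0\eta L^2|\mathcal A|\big).
$$

Here $Z_0$ is the largest value of ${\rm Tr}\,e^{-\beta_0[K-V_j-E(K-V_j)]}$ over the finitely many possible $V_j$. It is finite and independent of $\beta$.

By Markov's inequality and Eq. (E.1), a given $\mathcal A$ satisfies Eq. (E.2) with probability at most $Z_0e^{-c\gamma\beta_0|\mathcal A|}$. There are at most $|\Lambda|(\beta/\beta_0)C^n$ connected sets of $n$ cells. Therefore

$$
{\rm Prob}(q_\Lambda\ne0)\le Z_0|\Lambda|\frac{\beta}{\beta_0}\sum_{n\ge\beta/\beta_0}\big(Ce^{-c\gamma\beta_0}\big)^n .
$$

By Eq. (E.1), $Ce^{-c\gamma\beta_0}<1/2$ for small $t$, independently of $\Lambda$. The right side then vanishes as $\beta\to\infty$ at fixed $\Lambda$. In this limit the Gibbs state gives equal positive weight to all ground states. Hence every ground state has $q_\Lambda=0$. ∎

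## References

[1] S. Tsuchiya, S. Kurihara and T. Kimura, Phys. Rev. A **70**, 043628 (2004).

[2] L. de Forges de Parny, F. Hébert, V. G. Rousseau and G. G. Batrouni, Phys. Rev. B **88**, 104509 (2013), arXiv:1306.5515.

[3] S. S. Natu, J. H. Pixley and S. Das Sarma, arXiv:1502.01041.

[4] J. K. Freericks and H. Monien, Phys. Rev. B **53**, 2691 (1996).

[5] T. Kimura, *Strong-coupling expansion for the spin-1 Bose–Hubbard model*, arXiv:1210.2322.

[6] T. Kimura, *Strong-coupling study of spin-1 bosons in square and triangular optical lattices*, arXiv:1312.4689.

[7] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

[8] P. B. Visscher, Phys. Rev. B **10**, 943 (1974); V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[9] M. Boninsegni, Phys. Rev. Lett. **87**, 087201 (2001); M. Boninsegni and N. V. Prokof'ev, arXiv:0712.1518.

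[10] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[11] R. Fernández, J. Fröhlich and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006), arXiv:math-ph/0509060.

[12] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[13] S. K. Yip, Phys. Rev. Lett. **90**, 250402 (2003); A. Imambekov, M. Lukin and E. Demler, Phys. Rev. A **68**, 063602 (2003).

[14] M. Schick, Phys. Rev. A **3**, 1067 (1971); E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[15] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[16] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[17] P. Diaconis and L. Saloff-Coste, Ann. Probab. **21**, 2131 (1993).

[18] H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).
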